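\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Oh}[1]{\mathcal{O}(#1)}

\title{Centred Colourings of Planar Graphs:\\ Beyond Exponent Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex-colouring of a graph is \emph{$p$-centred} if every connected subgraph receives more than $p$ colours or receives some colour exactly once. The number of colours needed for planar graphs is known to lie between $\Omega(p^2\log p)$ and $\Oh{p^3\log p}$. Whether the lower bound is tight has been open since D\k{e}bski, Felsner, Micek and Schr\"oder proved these bounds. We obtain the following results.

(1) Some planar graphs need $\Omega(p^{7/3}/\log p)$ colours. Thus the known lower bound is not tight, even in its exponent.

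(2) For $2\leq k\leq p^{1/3}$, some planar graphs of tree-width at most $k$ need $\Omega(kp^2/\log k)$ colours. This matches an upper bound of Hodor, La, Micek and Rambaud (2026) up to logarithmic factors.

(3) For fixed $t\geq s\geq3$, some graphs with no $K_{s,t}$ minor need $\Omega(p^{s-2/3}/\log p)$ colours. The previous bound was $\Omega(p^{s-1}\log p)$.

The graphs are built from nested \emph{tree-partitions}, with a triangulated binary tree at the base of the recursion.
\end{abstract}

\section{Introduction}

A colouring of the vertices of a graph $G$ is \emph{$p$-centred} if every connected subgraph with at most $p$ colours has a colour that appears on it exactly once. The least number of colours in such a colouring is denoted by $\chi_p(G)$. These colourings are due to Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO06,NO08}, who showed that a class of graphs has bounded expansion precisely when $\chi_p$ is bounded on it for each $p$. Any $p$ colour classes induce a subgraph of tree-depth at most $p$. This is the basis of algorithms for subgraph isomorphism whose running time depends on how fast $\chi_p$ grows with $p$~\cite{PS21}.

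For planar graphs, Pilipczuk and Siebertz~\cite{PS21} proved that the growth is polynomial. D\k{e}bski \emph{et al.}~\cite{DFMS21} then proved an upper bound of $\Oh{p^3\log p}$ and a lower bound of $\Omega(p^2\log p)$, leaving open whether $\Oh{p^2\log p}$ colours always suffice. Hodor \emph{et al.}~\cite{HLMR26} recently proved that they do suffice for planar graphs of bounded tree-width. They record the general case as open, with the same two bounds.

Our first result answers the question in the negative: planar graphs may need $\Omega(p^{7/3}/\log p)$ colours (Corollary~\ref{cor:planar}). We do not determine the correct exponent, which is now known to lie between $7/3$ and $3$.

Our second result concerns the dependence on the tree-width $k$. The upper bound of Hodor \emph{et al.}\ is $\Oh{kp^2\log p}$. We show that it is tight up to logarithmic factors for all $2\leq k\leq p^{1/3}$ (Corollary~\ref{cor:tw}). Our third result gives the same polynomial improvement as the first for graphs that exclude a complete bipartite minor (Corollary~\ref{cor:bipartite}).

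The construction resembles a decomposition of Dujmovi\'c, Morin and Wood~\cite{DMW05}. To bound the queue-number of $k$-trees, they partitioned a $k$-tree into a tree of $(k-1)$-trees, each attached to a clique in its parent, and applied induction on $k$. We recursively build graphs that have such partitions, and gain a factor of order $p$ in each round. Planarity allows us two rounds. The further gain comes from starting the recursion with a graph that has radius $\Oh{d}$, yet forces almost $d^2$ new colours.

The results are stated and compared with earlier work in \S\ref{sec:background}. The base graph is introduced in \S\ref{sec:mesh}, and its colourings are analysed in \S\ref{sec:local}. We build the tree-partitions in \S\ref{sec:construction} and prove the lower bound in \S\ref{sec:lower}. Some remaining questions are listed in \S\ref{sec:open}.

\section{Background and Results}\label{sec:background}

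Graphs are finite and simple, and logarithms have base $2$. A set of vertices is \emph{connected} if it is non-empty and induces a connected subgraph.

\subsection{Centred Colourings}

Let $\phi$ be a vertex-colouring of a graph. A \emph{centre} of a set $W$ of vertices is a vertex of $W$ whose colour appears on no other vertex of $W$. So $\phi$ is $p$-centred if and only if every connected set with at most $p$ colours has a centre. A centre of $W$ is also a centre of each subset of $W$ that contains it.

Graphs of tree-width at most $k$ satisfy $\chi_p\leq\binom{p+k}{k}$~\cite{PS21}, and this bound is attained~\cite{DFMS21}. The same holds for the $p$-th weak colouring number~\cite{GKRSS18}, and the two parameters are often studied together~\cite{HLMR26,JM22}. However, lower bounds on weak colouring numbers do not transfer to centred colourings. Graphs of bounded degree can have exponential weak colouring numbers~\cite{GKRSS18}, whereas they satisfy $\chi_p\in\Oh{p}$~\cite{DFMS21}. Our base graph has bounded degree, so this difference matters here.

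\subsection{Tree-Partitions}

A \emph{tree-partition} of a graph divides its vertices into \emph{bags}, indexed by the nodes of a rooted tree, so that each edge lies within a bag or joins a bag to its parent. Dujmovi\'c \emph{et al.}~\cite{DMW05} proved that a connected $k$-tree has a tree-partition in which each bag induces a $(k-1)$-tree, and the neighbours of each bag in its parent bag form a clique.

In our tree-partitions each of these cliques is a single vertex, to which very many bags are attached. Recursive constructions of this kind also give the lower bounds in~\cite{DFMS21,GKRSS18,JM22}, and are formalised as an operator on graph classes in~\cite{HLMR26}. The use of many copies at a cut-vertex to duplicate colours is taken from D\k{e}bski \emph{et al.}~\cite{DFMS21}. These earlier examples all have bounded tree-width. The new ingredient is Theorem~\ref{thm:mesh}, which lets the recursion start from a graph of large tree-width. It leads to the following theorem, proved in \S\ref{sec:lower}.

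\begin{theorem}\label{thm:main}
For all integers $s\geq3$, $d\geq64$ and $p\geq\max\{200d^3,8s\}$, there is a graph $G$ with no $K_{s,s}$ minor such that
\[
\chi_p(G)\;\geq\;\Big\lfloor\frac{p}{20d}\Big\rfloor\cdot\Big\lfloor\frac{p}{8s}\Big\rfloor^{s-2}\cdot\frac{d^2}{56\log d}\enspace.
\]
If $s=3$, then $G$ is planar and has tree-width at most $4d+1$.
\end{theorem}

\subsection{Planar Graphs}

The $\Oh{p^3\log p}$ upper bound in~\cite{DFMS21} rests on the product structure theorem of Dujmovi\'c \emph{et al.}~\cite{DJMMUW20}. The $\Omega(p^2\log p)$ lower bound comes from planar $3$-trees. Theorem~\ref{thm:main} with $s=3$ and $d=\lfloor(p/200)^{1/3}\rfloor$ gives our principal result.

\begin{corollary}\label{cor:planar}
The maximum of $\chi_p$ over all planar graphs is $\Omega(p^{7/3}/\log p)$.\qed
\end{corollary}

Hodor \emph{et al.}~\cite{HLMR26} proved that, for some absolute constant $c$ and all $p\geq2$, every planar graph of tree-width at most $k$ has $\chi_p\leq c(k+1)p^2\log p$. The next corollary shows that the factor $k$ is essentially necessary.

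\begin{corollary}\label{cor:tw}
For $2\leq k\leq p^{1/3}$, the maximum of $\chi_p$ over all planar graphs of tree-width at most $k$ is $\Omega(kp^2/\log k)$.
\end{corollary}

\begin{proof}
If $k\geq384$, apply Theorem~\ref{thm:main} with $s=3$ and $d=\lfloor k/6\rfloor$. For smaller $k$, use the graphs of tree-width $2$ with $\chi_p=\binom{p+2}{2}$ from~\cite{DFMS21}, which are planar.
\end{proof}

\subsection{Complete Bipartite Minors}

For fixed $s\geq3$ and large fixed $t$, the best previous bounds for graphs with no $K_{s,t}$ minor are $\Omega(p^{s-1}\log p)$ and $\Oh{p^s\log p}$. Here too the lower bound is tight when the tree-width is bounded~\cite{HLMR26}. Taking $d=\lfloor(p/200)^{1/3}\rfloor$ in Theorem~\ref{thm:main} shows that it is not tight in general.

\begin{corollary}\label{cor:bipartite}
For fixed $t\geq s\geq3$, the maximum of $\chi_p$ over all graphs with no $K_{s,t}$ minor is $\Omega(p^{s-2/3}/\log p)$.\qed
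\end{corollary}

\section{The Mesh}\label{sec:mesh}

This section defines the base graph, which is a standard discrete model of part of the hyperbolic plane. Fix an integer $d\geq64$. The \emph{mesh} $X$ has vertex set
\[
\{(i,a):0\leq i\leq 2d,\ 0\leq a<2^i\}\enspace.
\]
The vertex $(i,a)$ is on \emph{level} $i$. It is joined to each of
\[
(i,a+1),\qquad(i+1,2a),\qquad(i+1,2a+1),\qquad(i+1,2a+2)
\]
that exists. We regard $(i+1,2a)$ and $(i+1,2a+1)$ as the \emph{children} of $(i,a)$. The words root, leaf, parent, ancestor and descendant, when applied to vertices of $X$, refer to the resulting binary tree. Each vertex counts as its own ancestor and descendant. The \emph{ray} of a leaf is the path formed by its ancestors. Let $X_z$ be the subgraph induced by the descendants of $z$.

\begin{lemma}\label{lem:basic}
The mesh has maximum degree at most $7$, diameter at most $4d$, and path-width at most $4d$. Each $X_z$ has a plane drawing in which every inner face is a triangle, and $z$ and the leaves are on the outer face.
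\end{lemma}

\begin{proof}
A vertex has at most two neighbours on the previous level, two on its own level, and three on the next. Every vertex is within distance $2d$ of the root. The unions of two consecutive rays, taken from left to right, form a path-decomposition with at most $4d+1$ vertices in each bag.

Draw $(i,a)$ at the point $(a,-i)$, with straight edges. No two edges cross, since $a<a'$ implies $2a+2\leq2a'$. The edges between two consecutive levels of $X_z$ divide the region between those levels into triangles.
\end{proof}

The next lemma says that a connected set can be rerouted around deleted vertices using only their neighbours. The parity argument is in the manner of Tim\'ar~\cite{Timar13}.

\begin{lemma}\label{lem:reroute}
Let $Z$ be a plane graph whose inner faces are triangles. Let $R\subseteq V(Z)$, and let $C^*$ be the vertex set of a component of $Z-R$. Let $Y$ be a connected set that meets $C^*$ and contains $R$ and all neighbours of $R$. Then $Y\cap C^*$ is connected.
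\end{lemma}

\begin{proof}
Suppose that $Y\cap C^*$ is partitioned into non-empty sets $A_1$ and $A_2$ with no edge between them. Call an edge \emph{marked} if it joins $A_1$ to $R$. Consider a triangle $uvw$ with $u\in A_1$ and $v\in R$. If $w\notin R$, then $w\in Y\cap C^*$, and so $w\in A_1$. Hence each triangle has zero or two marked edges. The inner faces generate the cycle space, so every closed walk traverses marked edges an even number of times.

Choose $a_1\in A_1$ and $a_2\in A_2$. The edges of $Z[Y]$ with exactly one end in $A_1$ are precisely the marked edges. Thus an $a_1a_2$-path in $Z[Y]$ has an odd number of marked edges. An $a_1a_2$-path in $Z[C^*]$ has none. These two paths form a closed walk, which is a contradiction.
\end{proof}

\section{Colourings of the Mesh}\label{sec:local}

Let
\[
\gamma=\frac{d^2}{56\log d}\enspace.
\]
The goal of this section is the following theorem. In its application, $F(x)$ will be the set of colours that cannot be duplicated in the part of the graph attached at $x$.

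\begin{theorem}\label{thm:mesh}
Let $\phi$ be any vertex-colouring of $X$. For each leaf $x$, let $F(x)$ be a set of at most $\gamma$ colours. Then there are leaves $x$ and $x'$, and a connected set $H$ of at most $24d^2$ vertices containing both, such that no centre of $H$ has its colour in $F(x)\cap F(x')$.
\end{theorem}

Fix $\phi$ and the sets $F(x)$. Put $b=\lceil6\log d\rceil$ and $m=\lfloor d/b\rfloor$. Since $d\geq64$, we have $36\leq b\leq7\log d\leq d$ and $m\geq d/(2b)$. Therefore
\begin{equation}\label{eq:params}
2^b\geq d^6,\qquad b\gamma\leq d^2/8,\qquad\gamma\leq md/4\enspace.
\end{equation}

Consider a leaf $x$, and write $(i,a_i)$ for its ancestor on level $i$. For $0\leq j\leq m$, let $z_j$ be its ancestor on level $(m-j)b$, and let $Z_j=X_{z_j}$. Thus $Z_0\subseteq Z_1\subseteq\dots\subseteq Z_m=X$. For $1\leq j\leq m$, let $\lambda_j=(m-j+1)b$ be the level of $z_{j-1}$. Then $\lambda_j\leq d$, and $Z_j$ has exactly $2^b$ vertices on level $\lambda_j$. Define the \emph{thick ray}
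\[
K_j(x)=\{(i,a)\in V(Z_j):i\geq\lambda_j,\ |a-a_i|\leq d\}\enspace.
\]
This set is connected, contains $x$, and increases with $j$. It contains the parent of each of its vertices that is not on level $\lambda_j$.

We shall find a small connected set that contains two thick rays, and in which all centres with a colour in $F(x)$ lie in the thick ray of $x$ only. The theorem then follows by interchanging the two leaves. The first lemma extends the thick ray sideways.

\begin{lemma}\label{lem:explore}
Let $x$ be a leaf. For all but at most $m/4$ indices $j\in\{1,\dots,m\}$, there is a set $L_j(x)$ with the following properties.
\begin{enumerate}
\item[\textup{(a)}] $L_j(x)$ consists of all but at most $3d$ of the vertices of $Z_j$ on level $\lambda_j$, and is disjoint from $K_j(x)$.
\item[\textup{(b)}] For every $U\subseteq L_j(x)$ with $|U|\leq2d+1+\gamma$, there is a connected set $S\supseteq K_j(x)\cup U$ with $|S|\leq7d^2$, such that every centre of $S$ with a colour in $F(x)$ is in $K_j(x)$.
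\end{enumerate}
\end{lemma}

\begin{proof}
We grow two sets of vertices $C$ and $P$, both initially empty. They need not remain disjoint. A vertex is \emph{close} if it has an ancestor on the ray of $x$ at most $b$ levels above it. A vertex is \emph{eligible} if it is close or has a neighbour in the current set $P$.

There are $m$ stages. Stage $j$ begins by adding $K_j(x)$ to $C$. Then, as long as some eligible vertex $v\in V(Z_j)\setminus(C\cup P)$ has a neighbour in $C$, choose such a vertex and apply one of the following rules.
\begin{enumerate}
\item If $\phi(v)\notin F(x)$, then add $v$ to $C$.
\item If $\phi(v)\in F(x)$ and no vertex of $P$ has colour $\phi(v)$, then add $v$ to $P$.
\item If some $w\in P$ has colour $\phi(v)$, then add both $v$ and $w$ to $C$. If $w$ was not already in $C$, call $v$ the \emph{mate} of $w$.
\end{enumerate}
Every vertex of $P$ has a neighbour in $C$, so $C$ stays connected. The vertices of $P$ have distinct colours from $F(x)$. Thus $|P|\leq\gamma$, and there are at most $\gamma$ mates. By \eqref{eq:params}, at most $m/4$ stages add $d$ or more vertices to $P$.

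Let $j$ be any other stage, and consider $C$ and $P$ at its end. Both sets lie in $Z_j$. Put $R=P\setminus C$, and let $C^*$ be the vertex set of the component of $Z_j-R$ that contains $C$. The vertices added to $P$ in earlier stages lie in $Z_{j-1}$. Hence
\begin{equation}\label{eq:few}
|R\setminus V(Z_{j-1})|<d\enspace.
\end{equation}

The \emph{column} of a vertex $(\lambda_j,a)$ of $Z_j$ is the path on the vertices $(\lambda_j+i,2^ia)$ for $0\leq i\leq d$. The columns are pairwise disjoint, and only the column of $z_{j-1}$ meets $Z_{j-1}$. Let $L_j(x)$ be the set of vertices of $Z_j$ on level $\lambda_j$ that are not in $K_j(x)$ and whose columns avoid $R$. By \eqref{eq:few}, this omits at most $(2d+1)+(d-1)$ vertices, which proves (a).

We claim that $L_j(x)\subseteq C^*$. Let $y\in L_j(x)$, and suppose that $y$ is to the right of $z_{j-1}$; the other case is the same. Since $y\notin K_j(x)$, the $d$ vertices immediately to the right of $z_{j-1}$ are in $Z_j$, and thus in $K_j(x)$. By \eqref{eq:few}, one of them, say $y_0$, has a column that avoids $R$. By \eqref{eq:few} again, one of the levels $\lambda_j+1,\dots,\lambda_j+d$ has no vertex of $R$ outside $Z_{j-1}$. The path along this level between the columns of $y_0$ and $y$ lies in $Z_j$ and to the right of $Z_{j-1}$, so it avoids $R$. Thus $y$ is joined to $y_0\in C$ in $Z_j-R$, as claimed.

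Now let $U$ be as in (b). Let $Y$ be the union of:
\begin{enumerate}
\item[(i)] $K_j(x)$ and the part of the ray of $x$ in $Z_j$;
\item[(ii)] the path in the binary tree from $v$ up to that ray, for every close vertex $v$ that is in $U\cup P$ or is a mate; and
\item[(iii)] $P$ and all neighbours of $P$ in $Z_j$.
\end{enumerate}
Every vertex of $U$ is close, and every mate is close or adjacent to $P$. So $Y$ contains $U$ and all mates. Every vertex of $P$ is close or adjacent to an earlier vertex of $P$, so $Y$ is connected. By Lemma~\ref{lem:reroute} applied to $Z_j$, the set $S=Y\cap C^*$ is connected. It contains $K_j(x)$, $U$, $P\cap C$, and all mates. By \eqref{eq:params},
\[
|S|\;\leq\;(2d+1)^2+b(|U|+2\gamma)+8\gamma\;\leq\;(2d+1)^2+d(2d+1)+4b\gamma\;\leq\;7d^2\enspace.
\]

Next we show that $S\subseteq C$. Otherwise, as $S$ is connected and contains $x\in C$, some $v\in S\setminus C$ has a neighbour in $C$. Since $v\notin R$, we have $v\notin P$. Every vertex of $Y\setminus(K_j(x)\cup P)$ is eligible. So a rule applies to $v$, although stage $j$ has ended. This contradiction shows that $S\subseteq C$.

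Finally, let $v\in S\setminus K_j(x)$ have its colour in $F(x)$. Then $v$ entered $C$ by rule~3. If $v\in P$, then its mate is in $S$. If $v\notin P$, then the vertex of $P$ with colour $\phi(v)$ is in $P\cap C\subseteq S$. In both cases $v$ is not a centre of $S$.
\end{proof}

Say that $j$ is \emph{good for $x$} if a set $L_j(x)$ as in Lemma~\ref{lem:explore} exists, and fix one such set. We now extend it downwards. The \emph{$(x,j)$-live} vertices of $Z_j$ are defined one level at a time. On level $\lambda_j$ they are the vertices of $L_j(x)$. On a level $i>\lambda_j$, call the children of live vertices \emph{candidates}. Divide level $i$ of $Z_j$ into \emph{groups} of $2^b$ vertices, according to their ancestor on level $i-b$. A candidate is live unless its colour is in $F(x)$ and no other candidate in its group has that colour.

Consider a live vertex on a level $i>\lambda_j$. Its parent is live. If its colour is in $F(x)$, then another candidate in its group has the same colour, and that candidate is also live.

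\begin{lemma}\label{lem:live}
Let $j$ be good for $x$, and let $x'$ be a uniformly random leaf of $Z_j$. With probability greater than $3/4$, every vertex of $K_j(x')$ is $(x,j)$-live.
\end{lemma}

\begin{proof}
Each group has at most $\gamma$ candidates that are not live. So the proportion of vertices that are not live grows by at most $\gamma/2^b$ from one level of $Z_j$ to the next. On each level $i\geq\lambda_j$, this proportion is therefore at most $(3d+2d\gamma)/2^b\leq d^{-3}$.

The ancestor of $x'$ on level $i$ is uniformly distributed on that level of $Z_j$. A given vertex on level $i$ belongs to $K_j(x')$ for at most $2d+1$ choices of this ancestor. Summing over the levels, the probability of failure is at most $(2d+1)^2d^{-3}<1/4$.
\end{proof}

\begin{lemma}\label{lem:join}
Let $j$ be good for $x$, and let $x'$ be a leaf of $Z_j$ such that every vertex of $K_j(x')$ is $(x,j)$-live. Then there is a connected set $W\supseteq K_j(x)\cup K_j(x')$ with $|W|\leq12d^2$, such that every centre of $W$ with a colour in $F(x)$ is in $K_j(x)\setminus K_j(x')$.
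\end{lemma}

\begin{proof}
Start with $D=K_j(x')$. We maintain that $D$ consists of live vertices, and contains the parent of each of its vertices that is not on level $\lambda_j$. Suppose that $D$ has a centre $v$ that is not on level $\lambda_j$ and has its colour in $F(x)$. Choose another live vertex $v'$ of the same colour in the group of $v$. Add to $D$ all ancestors of $v'$ on levels $i\geq\lambda_j$. Since $v$ and $v'$ have a common ancestor $b$ levels above them, this adds at most $b$ vertices. At most one of them is on level $\lambda_j$.

Repeat this step while possible. No colour is treated twice, so there are at most $\gamma$ steps. At the end, $|D|\leq(2d+1)^2+b\gamma\leq5d^2$. Let $U$ be the set of vertices of $D$ on level $\lambda_j$. Then $U\subseteq L_j(x)$ and $|U|\leq2d+1+\gamma$. Take the set $S$ given by Lemma~\ref{lem:explore}(b), and put $W=S\cup D$. Each vertex of $D$ is joined to $U$ through its ancestors. Thus $W$ is connected, and $|W|\leq12d^2$.

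Let $v$ be a centre of $W$ with a colour in $F(x)$. By the construction of $D$, we have $v\notin D\setminus U$. So $v\in S$, and therefore $v\in K_j(x)$. By Lemma~\ref{lem:explore}(a), $v\notin U$. Hence $v\notin D$, and in particular $v\notin K_j(x')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mesh}]
Choose $j\in\{1,\dots,m\}$ uniformly at random, and then a uniformly random vertex $z$ on level $(m-j)b$. Let $x$ and $x'$ be independent uniformly random leaves of $X_z$. Each of $x$ and $x'$ is a uniformly random leaf of $X$, independent of $j$, and $Z_j=X_z$ for both of them.

By Lemma~\ref{lem:explore}, $j$ fails to be good for $x$ with probability at most $1/4$. With Lemma~\ref{lem:live}, it follows that the hypothesis of Lemma~\ref{lem:join} fails for $(x,x')$ with probability less than $1/2$. The same is true for $(x',x)$. Fix an outcome for which both hypotheses hold, and let $W$ and $W'$ be the respective sets given by that lemma. Then $H=W\cup W'$ is connected, contains $x$ and $x'$, and has at most $24d^2$ vertices.

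Suppose that $v$ is a centre of $H$ with a colour in $F(x)\cap F(x')$. By symmetry, assume that $v\in W$. Then $v\in K_j(x)\setminus K_j(x')$. Since $K_j(x)\subseteq W'$, the vertex $v$ is also a centre of $W'$. This gives $v\in K_j(x')$, a contradiction.
\end{proof}

\section{Tree-Partitions Built from Meshes}\label{sec:construction}

We now define the graph $G$ of Theorem~\ref{thm:main}. Given $s$, $d$ and $p$ as in that theorem, put
\[
n=\Big\lfloor\frac{p}{8s}\Big\rfloor,\qquad
q_r=\Big\lfloor\frac{p}{20d}\Big\rfloor n^{r-1}\quad(1\leq r\leq s-1),\qquad
T=q_{s-1}\enspace.
\]
The bound to be proved is $\chi_p(G)\geq T\gamma$. Let
\[
Q=\lfloor T\gamma\rfloor\qquad\text{and}\qquad M=\big(2^{2d}\,Q^{|V(X)|}\big)^T+1\enspace.
\]

Begin with a single vertex, called the \emph{terminal of height $T$}. For $t=T,T-1,\dots,1$ in turn, and for each terminal $x$ of height $t$, add $M$ disjoint copies of $X$ and join the root of each copy to $x$. These meshes have \emph{height $t$} and are \emph{attached at $x$}. Their leaves are the \emph{terminals of height $t-1$}. A mesh is \emph{below} $x$ if it is attached at $x$ or at a leaf of a mesh below $x$. Call the resulting graph $G_0$.

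For $1\leq r\leq s-2$, obtain $G_r$ from $G_{r-1}$ as follows. For each terminal $x$ whose height $t$ is a positive multiple of $q_r$, let $V_r(x)$ be the set of vertices in the meshes below $x$ with heights $t-q_r+1,\dots,t$. Join $x$ to every terminal in $V_r(x)$. Finally, let $G=G_{s-2}$.

Since $q_1,\dots,q_{r-1}$ all divide $q_r$, every edge of $G_r$ has both ends in some set $V_r(x)\cup\{x\}$. Hence the sets $V_r(x)$, together with a root bag containing only the first terminal, form a tree-partition of $G_r$. The only neighbour of $V_r(x)$ in its parent bag is $x$, and $V_r(x)$ induces the same subgraph in $G_r$ as in $G_{r-1}$.

\begin{lemma}\label{lem:structure}
The graph $G_1$ is planar and has tree-width at most $4d+1$. For $1\leq r\leq s-2$, the graph $G_r$ has no $K_{r+2,r+2}$ minor.
\end{lemma}

\begin{proof}
By the tree-partition above, each block of $G_r$ lies in some set $V_r(x)\cup\{x\}$. So deleting at most one vertex from a block of $G_r$ leaves a subgraph of $G_{r-1}$.

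The graph $G_0[V_1(x)]$ consists of meshes joined by bridges, each from a leaf to a root. By Lemma~\ref{lem:basic}, it has a plane drawing with all these leaves and roots on the outer face. We can add $x$ and its edges in that face. Thus every block of $G_1$ is planar, and so is $G_1$. The blocks of $G_0$ are meshes and single edges, so $G_0$ has tree-width at most $4d$. Hence $G_1$ has tree-width at most $4d+1$.

The last claim holds for $r=1$ by planarity. Let $r\geq2$. Since $K_{r+2,r+2}$ is $2$-connected, if it is a minor of $G_r$, then it is a minor of some block. Deleting one vertex destroys at most one branch set. So $G_{r-1}$ would have a $K_{r+1,r+1}$ minor, contrary to the induction hypothesis.
\end{proof}

Let $B_t$ be a mesh of height $t$, attached at $x_t$. A \emph{chain from $B_t$} is a sequence
\[
B_t,\;x_{t-1},\;B_{t-1},\;x_{t-2},\;\dots,\;B_1,\;x_0
\]
in which each $B_i$ is a mesh attached at $x_i$, and $x_{i-1}$ is a leaf of $B_i$. The \emph{vertices} of the chain are those of $B_1,\dots,B_t$. Although a chain may contain many meshes, a few of its vertices can be connected cheaply.

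\begin{lemma}\label{lem:chain}
Let $I$ be a set of vertices of a chain from $B_t$. There is a set $J\supseteq I$ of vertices of the chain such that $J\cup\{x_t\}$ is connected in $G$ and $|J|\leq p/4+(4d+1)|I|$.
\end{lemma}

\begin{proof}
Construct a path from $x_t$ to $x_0$ as follows. Suppose that it has reached $x_i$ with $i>0$. If $q_1$ does not divide $i$, then go through the root of $B_i$ to $x_{i-1}$, using $2d+1$ edges. Otherwise let $r\leq s-2$ be maximum such that $q_r$ divides $i$, and take the edge from $x_i$ to $x_{i-q_r}$.

There are fewer than $q_1$ moves of the first kind. After them the value of $r$ never decreases, and each value is used at most $n$ times. So the path has length at most
\[
q_1(2d+1)+(s-2)n\;\leq\;p/8+p/8\enspace.
\]
Every $x_i$ is on the path or adjacent to a vertex of it. Every vertex of $B_i$ is within distance $4d$ of $x_{i-1}$ in $B_i$. Hence each vertex of $I$ can be joined to the path by adding at most $4d+1$ vertices of the chain. Let $J$ consist of all the vertices used, other than $x_t$.
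\end{proof}

\section{The Lower Bound}\label{sec:lower}

It remains to show that each mesh forces $\gamma$ further colours along some chain.

\begin{lemma}\label{lem:growth}
Let $\phi$ be a $p$-centred colouring of $G$ with colours from $\{1,\dots,Q\}$. For every mesh $B$ of height $t$, some chain from $B$ receives at least $t\gamma$ colours.
\end{lemma}

\begin{proof}
We use induction on $t$. First we define a set $A(x)$ of at least $(t-1)\gamma$ colours for each leaf $x$ of $B$. If $t=1$, let $A(x)=\emptyset$.

Suppose that $t\geq2$. For each of the $M$ meshes attached at $x$, choose a chain from it with at least $(t-1)\gamma$ colours. The \emph{pattern} of such a chain records, for each $i$, the colouring of $B_i$ as a copy of $X$ and the position of $x_{i-1}$ among its leaves. There are fewer than $M$ patterns, so two of the chosen chains have the same pattern. Call them the \emph{twins at $x$}, and let $A(x)$ be their common set of colours. The twins are vertex-disjoint. The natural bijection between their vertices preserves colours, adjacency, and adjacency to $x$.

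Let $F(x)=\phi(V(B))\setminus A(x)$. If $|F(x)|\geq\gamma$ for some leaf $x$, then the required chain consists of $B$ and $x$, followed (if $t\geq2$) by one of the twins at $x$. So assume that $|F(x)|<\gamma$ for every leaf $x$.

Apply Theorem~\ref{thm:mesh} to $B$, obtaining leaves $x,x'$ and a connected set $H$. The colour of every centre of $H$ is in $A(x)\cup A(x')$. If $t=1$, then $H$ has no centre. This is impossible, since $|H|\leq24d^2\leq p$.

Thus $t\geq2$. Select one twin at $x$ and one twin at $x'$. For each centre of $H$, choose one vertex of the same colour in a selected twin. Apply Lemma~\ref{lem:chain} to the chosen vertices in each selected twin, obtaining sets $J$ and $J'$. Let $\bar J$ and $\bar J'$ be their images in the other twins at $x$ and $x'$. The set
\[
H^*=H\cup J\cup\bar J\cup J'\cup\bar J'
\]
is connected, because $H$ contains $x$ and $x'$. Every vertex of $H^*\setminus H$ shares its colour with the corresponding vertex of the other twin. The colour of every centre of $H$ appears again in $J\cup J'$. Therefore $H^*$ has no centre.

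The sets $\bar J$ and $\bar J'$ contribute no additional colours. So the number of colours on $H^*$ is at most
\[
|H|+|J|+|J'|\;\leq\;\frac p2+24d^2(4d+2)\;\leq\;\frac p2+100d^3\;\leq\;p\enspace.
\]
This contradicts the assumption that $\phi$ is $p$-centred.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:structure}, $G=G_{s-2}$ has no $K_{s,s}$ minor, and for $s=3$ it is planar with tree-width at most $4d+1$. Suppose that $\chi_p(G)<T\gamma$. Then $G$ has a $p$-centred colouring that uses fewer than $T\gamma$ colours, all from $\{1,\dots,Q\}$. This contradicts Lemma~\ref{lem:growth} for a mesh of height $T$.
\end{proof}

The exponent $7/3$ arises from the condition $p\geq200d^3$: the set $H$ has $\Oh{d^2}$ vertices, and duplicating one of its colours costs $\Oh{d}$ further colours. The bound on $|H|$ in Theorem~\ref{thm:mesh} is optimal up to a factor of $\Oh{\log d}$. Indeed, $X$ has bounded degree, so by~\cite{DFMS21} it has an $\Omega(\gamma)$-centred colouring with at most $\gamma$ colours when $d$ is large. If every $F(x)$ is the set of all these colours, then $H$ must have $\Omega(\gamma)$ vertices.

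\section{Open Problems}\label{sec:open}

\begin{enumerate}
\item Is there an $\varepsilon>0$ such that every planar graph has a $p$-centred colouring with $\Oh{p^{3-\varepsilon}}$ colours? By Corollary~\ref{cor:planar}, a positive answer would mean that the exponent for planar graphs is not an integer.

\item For which $k$ is the $\Oh{kp^2\log p}$ bound for planar graphs of tree-width $k$ tight up to logarithmic factors? Corollary~\ref{cor:tw} covers $k\leq p^{1/3}$. A base graph whose degree grows with $p$ might extend this range.

\item For graphs with no $K_t$ minor, the known bounds are $\Omega(p^{t-2})$ and $\Oh{p^{t-1}}$~\cite{DFMS21,HLMR26}. Our construction does not improve this lower bound. Is it tight?
\end{enumerate}

\end{document}
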